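\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[The embedded deformation problem]{The embedded deformation problem for graded Artinian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avramov asked whether central elements of degree two in the homotopy Lie algebra of a ring come from embedded deformations. We show that the answer is negative for standard graded Artinian algebras over every field, and that it fails at two separate stages. A central element need not give a free summand of the conormal module, and a free summand of any rank need not give an embedded deformation. The examples can be chosen quadratic, or Gorenstein. The same construction yields, over every field, a module of finite complete intersection dimension and infinite virtual projective dimension.
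\end{abstract}

\maketitle

\section*{Introduction}
Let $R$ be a complete commutative Noetherian local ring with residue field $K$. A \emph{deformation} of $R$ of codimension $c$ is an isomorphism $R\cong Q/(f_1,\dots,f_c)$, where $(Q,\fn)$ is a Noetherian local ring and $f_1,\dots,f_c$ is a regular sequence. It is \emph{embedded} if all $f_i$ lie in $\fn^2$. Deformations give rise to the cohomology operators of Gulliksen and Eisenbud \cite{G,Ei}, so one would like to recognize them from invariants of $R$.

Two invariants have been studied for this purpose. One is the conormal module $I/I^2$ of a minimal regular presentation $R=P/I$. The other is the homotopy Lie algebra $\pi(R)$, whose enveloping algebra is $\Ext_R(K,K)$. Consider the following conditions:
\begin{itemize}
\item[$(D_c)$] $R$ has an embedded deformation of codimension $c$.
\item[$(F_c)$] The $R$-module $I/I^2$ has a free direct summand of rank $c$.
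\item[$(Z_c)$] $\pi^2(R)$ has a $c$-dimensional subspace that is central in $\pi(R)$.
\end{itemize}
One always has $(D_c)\Rightarrow(F_c)\Rightarrow(Z_c)$, the second implication being a theorem of Iyengar \cite{I}. The embedded deformation problem goes back to Avramov \cite{Av1}:

\begin{question}
Does $(Z_c)$ imply $(D_c)$?
\end{question}

Avramov proved this for rings of codepth at most three and for several further classes \cite{Av1}, and L\"ofwall proved it for Koszul algebras \cite{L}. Briggs, Grifo and Pollitz study the problem in both the local and the graded setting, and show that all three conditions are equivalent for monomial rings \cite{BGP}.

Two negative results are recorded in \cite{BGP}. Dupont found an algebra with a non-standard grading that has a central element but no \emph{homogeneous} embedded deformation; its local ring does have an embedded deformation. Moreover, the authors of \cite{BGP} announce a counterexample in the local setting, found with Walker. The negative answer for local rings is therefore due to them. Their announcement gives no details, does not address standard graded algebras, and does not say which of the two implications is irreversible.

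We show that both are irreversible, already for standard graded algebras. An algebra is called \emph{quadratic} if it is standard graded and its relations are generated by quadrics.

\begin{theorem}
Over every field $K$ there is a finite-dimensional standard graded algebra that satisfies $(Z_1)$ but not $(F_1)$. It can be chosen quadratic, and it can be chosen Gorenstein.
\end{theorem}

In particular, L\"ofwall's theorem does not extend from Koszul to quadratic algebras. Our second result shows that, even when $(F_c)$ holds, the existence of an embedded deformation can encode an arbitrary system of quadratic equations. Deformations are not required to be graded or to contain a field.

\begin{theorem}
Let $X\subsetneq\mathbb P^{c-1}_K$ be a closed subscheme defined by quadrics. There is a finite-dimensional standard graded $K$-algebra $R$ satisfying $(F_c)$ such that, for every field extension $L/K$ and every $r\geq1$, the ring $R\otimes_KL$ satisfies $(D_r)$ if and only if $X_L$ contains an $(r-1)$-dimensional linear subspace defined over $L$. The algebra $R$ can be chosen quadratic, and it can be chosen Gorenstein.
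\end{theorem}

Taking $X$ empty gives algebras that satisfy $(F_c)$ and have no embedded deformation over any extension field. Taking for $X$ two conjugate points gives an $\mathbb R$-algebra that acquires an embedded deformation only over $\mathbb C$.

The last problem concerns two homological dimensions defined by deformations. Let $R$ be a finite-dimensional local $K$-algebra with residue field $K$, and let $M$ be a finitely generated $R$-module. Put $L=K$ if $K$ is infinite and $L=K(T)$ otherwise. Then $M$ has finite \emph{virtual projective dimension} \cite{Av2} if $\pd_Q(M\otimes_KL)<\infty$ for some deformation $Q$ of $R\otimes_KL$. The \emph{complete intersection dimension} of Avramov, Gasharov and Peeva \cite{AGP} is the infimum of $\pd_Q(M\otimes_RR')-\pd_QR'$ over all flat local maps $R\to R'$ and all deformations $Q$ of $R'$. Finiteness of the first invariant implies finiteness of the second. We know of no example in the literature that separates them.

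\begin{theorem}
Over every field $K$ there are a finite-dimensional standard graded Gorenstein algebra $R$ and a cyclic $R$-module of complete intersection dimension zero and infinite virtual projective dimension.
\end{theorem}

Our starting point is an argument of B\"ohmler and Marczinzik \cite[Section~1]{BM}. They obtain Tor-independent modules by observing that the periodic resolution given by an exact pair of zero divisors stays exact when tensored with a copy of the dual numbers. In Section~2 we use this to write the minimal resolution of $K$ as a tensor product with a periodic factor. The periodicity operator is then our central element, and no deformation is needed to produce it.

The algebras are built in Section~1. That construction uses the transpose of Auslander and Bridger \cite{AB}. The strategy of encoding prescribed equations in a deformation problem, with extra variables that exclude unwanted deformations, is in the spirit of Vakil \cite{V} and Jelisiejew \cite{J}. For background on $\pi(R)$ and on cohomology operators see \cite[Sections~9 and~10]{Av3}.

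\section{The construction of the algebras}
We fix a field $K$ and write $D(-)=\Hom_K(-,K)$. Let $c\geq1$ and $n_1,\dots,n_c\geq2$, and put
\[
 A=K[x_1,\dots,x_c],\qquad t_i=x_i^{n_i},\qquad (t)=(t_1,\dots,t_c),\qquad \Lambda=A/(t).
\]
Let $\fa\subseteq(t)$ be a nonzero homogeneous ideal of $A$ and put $\bar A=A/\fa$. All our examples are instances of the next result.

\begin{proposition}\label{prop:construction}
There are standard graded polynomial rings $A\subseteq P_1\subseteq P=A[Y]$, obtained by successively adjoining finitely many variables, a homogeneous ideal $\fb\subseteq(Y)\cap P_{\geq2}$ of $P$, and a form $w\in P_1$ with the following properties. Put
\[
 S=P/(\fa P+\fb),\qquad I=(t)P+\fb,\qquad R=P/I=S/(t)S,
\]
and let $\fm$ be the maximal ideal of $R$.
\begin{enumerate}[\rm(a)]
\item $S$ is a free $\bar A$-module of finite rank.
\item Every $P$-linear map $\alpha\colon I\to R$ satisfies $\alpha(\fb)\subseteq\fm$.
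\item $\fa w$ lies in the ideal of the ring $P_1$ generated by the quadrics in $\fb\cap P_1$.
\item Let $\rho\in R$ be a form of degree $e$ with nonzero image in $R/(Y)=\Lambda$. Then there is a form $v\in P$ such that $\rho wv\neq0$ in $R$, and such that, for every form $p\in P_1$ of degree greater than $e+\deg w$, the product $pv$ lies in the ideal generated by the $t_i$ and the quadrics in $\fb$.
\end{enumerate}
One can arrange that $\fb$ is generated by quadrics, or that $R$ is Gorenstein. All these properties persist under extension of the field $K$.
\end{proposition}

Here and below the subscripts in $P_1,P_2,P_3$ number rings and do not denote graded components. The proof uses a second grading. We call a polynomial ring \emph{bigraded} if each variable has degree one and also a non-negative integer \emph{weight}.

\begin{lemma}\label{lem:linear}
Let $C$ be a bigraded polynomial ring over $K$ in $q\geq1$ variables, and let $N$ be a nonzero finitely generated bigraded torsion $C$-module. There are finitely many new variables $y$ of positive weight and an ideal $\fq\subseteq(y)$ of $C[y]$, generated by bihomogeneous quadrics, such that the bigraded $C$-module $C[y]/\fq$ is a finite direct sum of shifts of $C$ and of $N$, with $N$ occurring at least once.
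\end{lemma}

\begin{proof}
\textbf{Step 1: a module with a linear presentation.}

Let $B=C[a,b]$, where $a$ and $b$ have weight one. We call the degree in $a,b$ the \emph{level}. All modules in this step are graded by degree, weight and level. Write $(-)^*=\Hom_B(-,B)$ and $N_B=N\otimes_CB$.

Choose a finite free presentation $F_1\to F_0\to N_B\to0$. Since $N$ is torsion, $F_0^*\to F_1^*$ is injective. Its cokernel $U$ therefore satisfies
\[
 \Ext^1_B(U,B)\cong N_B,\qquad \Ext_B^i(U,B)=0\quad\text{for }i\geq2.
\]
For large $d$, the truncation $U'=U_{\geq d}$ with respect to degree has a linear minimal free resolution $G$ \cite{EG}. The module $U/U'$ has finite length and $B$ has depth $q+2$. Hence $\Ext^i_B(U',B)\cong\Ext^i_B(U,B)$ for $i\leq q$. Thus $W=\coker(G_0^*\to G_1^*)$ has a linear presentation and fits into an exact sequence
\[
 0\longrightarrow N_B\longrightarrow W\longrightarrow G_2^*\longrightarrow\cdots\longrightarrow G_{q+1}^*.
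\]

The component of level $j$ of this sequence consists of finitely generated bigraded $C$-modules, and the last $q$ of them are free. By the syzygy theorem, $(W/N_B)_j$ is free over $C$. So $W_j$ is the direct sum of a free module and of $(N_B)_j$, which is a finite sum of shifts of $N$.

Shift the gradings so that the basis elements of $G_1^*$ have degree one and positive weight, and those of $G_0^*$ and $G_1^*$ have non-negative level. Choose $m\geq1$ such that $(N_B)_j\neq0$ for some $j$ with $0\leq j\leq m$.

\medskip\noindent
\textbf{Step 2: passing to a finite $C$-module.}

Let $E=K[u_1,\dots,u_m]/(u_1^2,\dots,u_m^2)$. Its $j$th component $E_j$ has as basis the squarefree monomials $u_\sigma$ with $|\sigma|=j$. For a $B$-module $V$ as above, form the Segre product with respect to level,
\[
 V^\sharp=\bigoplus_jV_j\otimes_KE_j,
\]
with degree and weight taken from $V$. This is an exact functor to $B^\sharp$-modules.

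The $C$-algebra $B^\sharp$ is generated by $a_i=a\otimes u_i$ and $b_i=b\otimes u_i$, with defining relations
\[
 a_i^2=a_ib_i=b_i^2=0,\qquad a_ib_l=a_lb_i.
\]
If $g$ is a free generator of level $j\geq0$, then $(Bg)^\sharp$ is generated by the elements $g_\sigma=g\otimes u_\sigma$ with $|\sigma|=j$. Its defining relations are
\[
 a_ig_\sigma=b_ig_\sigma=0\quad(i\in\sigma),\qquad
 a_ig_{\eta\setminus i}=a_lg_{\eta\setminus l},\quad
 b_ig_{\eta\setminus i}=b_lg_{\eta\setminus l},
\]
where $|\eta|=j+1$ and $i,l\in\eta$. Indeed, in both cases these relations kill every monomial with a repeated index, and they identify any two other monomials having the same set of indices and the same number of factors $a_i$. The resulting classes map bijectively to the monomial $C$-basis.

It follows that $W^\sharp=\coker((G_0^*)^\sharp\to(G_1^*)^\sharp)$ is generated over $B^\sharp$ in degree one, with relations in degree two. Hence the trivial extension $B^\sharp\ltimes W^\sharp$ has the required form $C[y]/\fq$, where $y$ consists of the $a_i$, the $b_i$ and the generators of $W^\sharp$. Its structure as a $C$-module follows from Step~1, because $E_j\neq0$ exactly when $0\leq j\leq m$.
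\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
\textbf{Step 1: the element $w$.}

Give the $x_i$ weight zero and apply Lemma~\ref{lem:linear} to the $A$-module $\bar A$. We obtain $P_1=A[y]$ and an ideal $\fq_1$. Let $w\in P_1$ be a bihomogeneous element that generates a summand $\bar A$ of $P_1/\fq_1$. Then $\fa w\subseteq\fq_1$, which will give (c). The algebra $S_1=P_1/(\fa,\fq_1)$ is finite and free over $\bar A$, and $w$ belongs to a basis. Put $R_1=S_1/(t)S_1$.

\medskip\noindent
\textbf{Step 2: adjoining a dual.}

Apply Lemma~\ref{lem:linear} to the torsion $P_1$-module $\Omega=\Hom_{\bar A}(S_1,\bar A)$. We obtain $P_2=P_1[y']$ and an ideal $\fq_2$. The algebra
\[
 S_2=(P_2/\fq_2)\otimes_{P_1}S_1=P_2/(\fa,\fq_1,\fq_2)
\]
is a finite sum of shifts of $S_1$ and $\Omega$, so it is free over $\bar A$. Put $R_2=S_2/(t)S_2=P_2/(t,\fq_1,\fq_2)$. Since $\Lambda$ is Gorenstein, the $R_1$-module $R_2$ has, up to shift, the direct summand
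\[
 \Omega/(t)\Omega\cong\Hom_\Lambda(R_1,\Lambda)\cong D(R_1).
\]

\medskip\noindent
\textbf{Step 3: the version with quadrics.}

Put $P_3=P_2[z_1,z_2]$ and
\[
 \fq_3=(\fq_1,\fq_2)+(z_1,z_2)(y,y',z_1,z_2).
\]
Since $S_2/(y,y')=\bar A$, the algebra $S_3=P_3/(\fa,\fq_3)$ equals $S_2\oplus\bar Az_1\oplus\bar Az_2$. The first version of the proposition is given by $P=P_3$ and $\fb=\fq_3$. The socle of $R_3=S_3/(t)S_3$ meets both $\Lambda z_1$ and $\Lambda z_2$, so its dimension $h$ is at least two.

\medskip\noindent
\textbf{Step 4: the Gorenstein version.}

Put $S^+=S_3\ltimes\Hom_{\bar A}(S_3,\bar A)$. This algebra is finite and free over $\bar A$, and $R^+=S^+/(t)S^+\cong R_3\ltimes D(R_3)$ is Gorenstein. Shift the second summand so that its minimal homogeneous generators $e_1,\dots,e_h$ have positive degrees $d_1,\dots,d_h$. As an $S_3$-algebra, $S^+$ is defined by the products $e_ie_j$ and by homogeneous relations $\sum_ip_ie_i$, where the $p_i\in P_3$ have positive degree. Now put
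\[
 S=S^+[s_1,\dots,s_h]/(s_1^{d_1}-e_1,\dots,s_h^{d_h}-e_h),\qquad P=P_3[s_1,\dots,s_h].
\]
Let $\fb$ be generated by $\fq_3$ and the relations just listed, with $s_i^{d_i}$ substituted for $e_i$. Then $S=P/(\fa,\fb)$ is standard graded and free over $S^+$. The ring $R$ is free over $R^+$ with Gorenstein fibre $K[s]/(s_1^{d_1},\dots,s_h^{d_h})$, so it is Gorenstein.

Properties (a) and (c) now hold in both versions.

\medskip\noindent
\textbf{Step 5: property (b).}

Let $g$ be a quadric generator of $\fq_3$ in which $z_1$ does not occur. Write $g=\sum_jl_jy_j$, where the $y_j$ are among $y,y',z_2$ and the linear forms $l_j$ do not involve $z_1$. Since $z_1y_j\in I$, we have
\[
 z_1\alpha(g)=\sum_jl_j\,\alpha(z_1y_j).
\]
Comparing coefficients of $z_1$ in $\fm/\fm^2$ gives $\alpha(g)\in\fm$. By symmetry, the same holds if $z_2$ does not occur in $g$. For the remaining generator, use $z_1\alpha(z_1z_2)=z_2\alpha(z_1^2)$.

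The Gorenstein version has further generators. Minimality of $e_1,\dots,e_h$ and faithful flatness of $R$ over $R^+$ show that $e_i\notin e_jR$ for $i\neq j$. They also show that $e_1$ is not in the ideal of $R$ generated by the variables of $P_3$. Hence the equations
\[
 e_i\,\alpha(e_ie_j)=e_j\,\alpha(e_i^2)\quad(i\neq j),\qquad
 e_1\,\alpha\Bigl(\sum_ip_ie_i\Bigr)=\sum_ip_i\,\alpha(e_1e_i)
\]
imply that $\alpha(e_ie_j)$, $\alpha(e_i^2)$ and $\alpha(\sum p_ie_i)$ are not units. Here we used $h\geq2$.

\medskip\noindent
\textbf{Step 6: property (d).}

Setting the variables adjoined after Step~2 equal to zero gives a surjection $R\to R_2$. The image of $\rho$ in $R_2$ is the sum of its image $\bar\rho\in\Lambda$ and of terms of positive weight. Since $w$ belongs to a $\Lambda$-basis of $R_1$, the bihomogeneous element $\bar\rho w\in R_1$ is nonzero.

Choose a linear functional on $R_1$ that is nonzero on $\bar\rho w$ and vanishes in all other bidegrees. Let $v\in P_2$ be a bihomogeneous element representing it in the summand $D(R_1)$ of $R_2$. Then $\bar\rho wv\neq0$ in $R_2$. This is the component of lowest weight of the image of $\rho wv$, so $\rho wv\neq0$. A form $p\in P_1$ of degree greater than $e+\deg w$ annihilates the functional, so $pv\in(t,\fq_1,\fq_2)P_2$.

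Finally, the descriptions in Steps~1--4 remain valid after tensoring with an extension field. Steps~5 and~6 then apply unchanged.
\end{proof}

\section{A negative answer to Avramov's question for standard graded algebras}
This section is devoted to the first theorem of the introduction, in the following form.

\begin{theorem}\label{thm:central}
Let $R$ be given by Proposition~\ref{prop:construction} for $A=K[x]$, $t_1=x^2$ and $\fa=(x^3)$. Then $\pi^2(R)$ contains a nonzero central element of $\pi(R)$, whereas $I/I^2$ has no nonzero free summand. In particular, $R$ has no embedded deformation.
\end{theorem}

\begin{proof}
\textbf{Step 1: two Tor-independent modules.}

This step follows \cite[Section~1]{BM}. Put
\[
 M=R/(x),\qquad N=R/(Y)=K[x]/(x^2).
\]
By (a), $R$ is free over $K[x]/(x^2)$, so $(0:_Rx)=(x)$. Thus $M$ has the minimal free resolution $G$ with $G_i=Rg_i$ for $i\geq0$ and $\partial g_i=xg_{i-1}$. We put $g_i=0$ for $i<0$. The complex $G\otimes_RN$ is
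\[
 \cdots\xrightarrow{\,x\,}N\xrightarrow{\,x\,}N\xrightarrow{\,x\,}N.
\]
Therefore $\Tor_i^R(M,N)=0$ for $i\geq1$, and $M\otimes_RN=K$.

\medskip\noindent
\textbf{Step 2: the resolution of $K$ and its periodicity operator.}

Let $\wt H$ be the minimal free resolution of $S/(Y)=K[x]/(x^3)$ over $S$. By (a), the augmented resolution consists of free $K[x]/(x^3)$-modules, so it splits over that ring. Hence $H=\wt H/x^2\wt H$ is a minimal free resolution of $N$ over $R$. By Step~1,
\[
 F=G\otimes_RH
\]
is a minimal free resolution of $K$. Let $\varepsilon\colon F\to K$ be its augmentation.

The formula $\tau(g_i\otimes h)=g_{i-2}\otimes h$ defines a chain endomorphism of $F$. Its class $\chi=[\varepsilon\tau]\in\Ext^2_R(K,K)$ is nonzero because $F$ is minimal. Moreover $-\tau$ is the square of the chain map $g_i\otimes h\mapsto(-1)^ig_{i-1}\otimes h$ of degree $-1$. So $-\chi$ is the square of an element of $\Ext^1_R(K,K)=\pi^1(R)$, and hence $\chi\in\pi^2(R)$.

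\medskip\noindent
\textbf{Step 3: the class $\chi$ is central.}

Put $\wt G_i=Sg_i$ and $\wt F=\wt G\otimes_S\wt H$. Define $\wt\partial$ and $\tau$ on $\wt F$ by the same formulas as on $F$. Since $\wt H$ is a complex,
\[
 \wt\partial^{\,2}=x^2\tau.
\]
Let $\zeta$ be a homogeneous chain endomorphism of $F$, and lift it to an $S$-linear endomorphism $\wt\zeta$ of $\wt F$ of the same homological degree. In terms of graded commutators, $[\wt\partial,\wt\zeta]=x^2\sigma$ for some endomorphism $\sigma$. Consequently
\[
 x^2(\tau\wt\zeta-\wt\zeta\tau)=[\wt\partial^{\,2},\wt\zeta]
 =[\wt\partial,[\wt\partial,\wt\zeta]]=x^2[\wt\partial,\sigma].
\]
As $x^2\neq0$ in $S$, its annihilator lies in the maximal ideal. So do the entries of $\wt\partial$. It follows that $\tau\zeta-\zeta\tau$ has entries in $\fm$, that is, $\varepsilon\tau\zeta=\varepsilon\zeta\tau$. Thus $\chi$ is central in $\Ext_R(K,K)$, and therefore in $\pi(R)$.

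\medskip\noindent
\textbf{Step 4: the conormal module.}

A nonzero free summand of $I/I^2$ would give a $P$-linear surjection $\alpha\colon I\to R$. By (b), $\alpha(x^2)$ would be a unit. By (c), we can write $x^3w=\sum_il_iq_i$ with quadrics $q_i\in\fb$ and forms $l_i$ of degree $\deg w+1$. Applying $\alpha$ and using (b) again gives
\[
 \alpha(x^2)\,xw=\sum_il_i\,\alpha(q_i)\in\fm^{\deg w+2}.
\]
But $xw$ is a form of degree $\deg w+1$, and it is nonzero in $R$ by (d) with $\rho=x$. This is a contradiction.
\end{proof}

\section{Free conormal summands without embedded deformations}
We now turn to the second theorem of the introduction.

\begin{theorem}\label{thm:universal}
Let $X\subseteq\mathbb P_K^{c-1}$ be defined by nonzero quadratic forms $\varphi_1,\dots,\varphi_m$, where $m\geq1$. Let $R$ be given by Proposition~\ref{prop:construction} for $t_i=x_i^2$ and
\[
 \fa=(\varphi_1(t_1,\dots,t_c),\dots,\varphi_m(t_1,\dots,t_c)).
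\]
Then $R$ satisfies $(F_c)$. For a field extension $L/K$ and $r\geq1$, the ring $R\otimes_KL$ satisfies $(D_r)$ if and only if $X_L$ contains an $(r-1)$-dimensional linear subspace defined over $L$.
\end{theorem}

The proof rests on an obstruction that is needed again in Section~4, so we state it for any algebra $R$ from Proposition~\ref{prop:construction}.

Let $R\cong Q/J$ be a deformation, not necessarily embedded, where $J$ is generated by the regular sequence $f_1,\dots,f_r$ in $(Q,\fn)$. Then $\bigoplus_iJ^i/J^{i+1}$ is the polynomial ring $R[F_1,\dots,F_r]$ on the classes of the $f_l$. Choose lifts $\wt x_i\in Q$ of the $x_i$. Let $b_i\in J/J^2$ be the class of $\wt x_i^{\,n_i}$, and let $\bar b_i$ be its image in $\Lambda[F_1,\dots,F_r]$ under $R\to R/(Y)=\Lambda$. Put $n=\max_in_i$.

\begin{lemma}\label{lem:obstruction}
\begin{enumerate}[\rm(1)]
\item Suppose that $\varphi=\sum_{i,j}a_{ij}t_it_j$ lies in $\fa$, where $a_{ij}\in A$ is a form of degree $d-n_i-n_j$. Then all coefficients of $\sum_{i,j}a_{ij}\bar b_i\bar b_j$ lie in $\Lambda_{\geq d-n-1}$.
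\item If $J\subseteq\fn^2$, then $J$ is generated by $\wt x_1^{\,n_1},\dots,\wt x_c^{\,n_c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: lifting forms to $Q$.}

The ring $Q$ need not contain a field, so we first lift the coefficients. Choose a polynomial ring $C$ over $\mathbb Z$, possibly in infinitely many variables, and a surjection $C\to K$ with kernel $\fp$. Put $\wt P=C[x_1,\dots,x_c,Y]$, with $C$ in degree zero. The composite $\wt P\to P\to R$ lifts to a ring homomorphism $\psi\colon\wt P\to Q$ with $\psi(x_i)=\wt x_i$. It sends the preimage $\wt I$ of $I$, and in particular $\fp$, into $J$.

For a form $h\in P$ of degree $j$, let $\wt h\in\wt P$ denote a lift that is homogeneous of degree $j$. Changing the lift changes $\psi(\wt h)$ by an element of $\fn^jJ$. Consequently,
\begin{equation}\label{eq:low}
 \psi(\wt h)\in\fn^{\,j-n}J
\end{equation}
whenever $j\geq n$ and $h$ lies in the ideal generated by the forms in $I$ of degree at most $n$.

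Let $\beta_l\colon\wt I\to R$ be the $l$th coordinate of the $\wt P$-linear map $\wt I\to J/J^2\cong R^r$. For a form $h\in I$ of degree $j$, let $\alpha_l(h)$ be the sum of the components of $\beta_l(\wt h)$ of degree less than $j$. This is independent of the lift and compatible with multiplication by forms. So it defines a $P$-linear map $\alpha_l\colon I\to R$. The elements $\alpha_l(h)$ and $\beta_l(\wt h)$ have the same constant term, and hence (b) gives
\begin{equation}\label{eq:b}
 \psi(\wt h)\in\fn J\qquad\text{for every form }h\in\fb.
\end{equation}

\medskip\noindent
\textbf{Step 2: proof of (1).}

Take the lift $\wt\varphi=\sum\wt a_{ij}t_it_j$. The class of $\psi(\wt\varphi)$ in $J^2/J^3$ is $\sum a_{ij}b_ib_j$. Suppose that the assertion fails. Then some coefficient $\gamma\in R$ of this class has a homogeneous component $\rho$, of degree $e\leq d-n-2$, with nonzero image in $\Lambda$. Choose $v$ for $\rho$ as in (d), and put $\delta=\deg w+\deg v$.

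By (c), we have $\varphi w=\sum_il_iq_i$ with quadrics $q_i\in\fb\cap P_1$ and forms $l_i\in P_1$ of degree $\deg w+d-2$. Lifting this identity, using only the variables of $P_1$, and multiplying by $\wt v$ gives
\[
 \wt\varphi\,\wt w\,\wt v=\sum_i(\wt l_i\wt v)\,\wt q_i+\sum_j\kappa_j\,(\wt p_j\wt v),
\]
where $\kappa_j\in\fp$ and the $p_j\in P_1$ are forms of degree $\deg w+d$.

The degrees of $l_i$ and $p_j$ exceed $e+\deg w$. Hence (d) and \eqref{eq:low} give
\[
 \psi(\wt l_i\wt v)\in\fn^{\,\delta+d-n-2}J,\qquad
 \psi(\wt p_j\wt v)\in\fn^{\,\delta+d-n}J.
\]
Also $\psi(\wt q_i)\in\fn J$ by \eqref{eq:b}, and $\psi(\kappa_j)\in J$. Therefore
\[
 \psi(\wt\varphi)\,\psi(\wt w\wt v)\in\fn^{\,\delta+d-n-1}J^2.
\]
Taking coefficients in the free $R$-module $J^2/J^3$ yields $\gamma wv\in\fm^{\delta+d-n-1}$. However, $\gamma wv$ has the nonzero component $\rho wv$ in degree $\delta+e\leq\delta+d-n-2$. This contradiction proves (1).

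\medskip\noindent
\textbf{Step 3: proof of (2).}

Put $J'=\fn J+(\wt x_1^{\,n_1},\dots,\wt x_c^{\,n_c})\subseteq J$. The ring $Q/J'$ is Artinian. Since $J\subseteq\fn^2$, the images under $\psi$ of the variables $x_i$ and $Y$ generate $\fn$. So $\psi$ induces a surjection from $P$ onto the associated graded ring of $Q/J'$. It kills the $t_i$, and it kills $\fb$ by \eqref{eq:b}. Thus the length of $Q/J'$ is at most that of $R=Q/J$. Hence $J'=J$, and Nakayama's lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
\textbf{Step 1: the free summand.}

We have $\fa\subseteq(t)^2$, and $S$ is free over $\bar A$. Therefore
\[
 (t)S/(t)^2S\cong\bigl((t)/(t)^2\bigr)\otimes_{\bar A}S\cong R^c.
\]
The map $P\to S$ induces a surjection from $I/I^2$ onto this free module, so $(F_c)$ holds.

For the remaining claim we may assume $L=K$, by the last assertion of Proposition~\ref{prop:construction}.

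\medskip\noindent
\textbf{Step 2: from a linear subspace to a deformation.}

Suppose that $X$ contains a linear subspace of dimension $r-1$. Then the $K$-span of the $t_i$ has a basis $h_1,\dots,h_{c-r},f_1,\dots,f_r$ with $\fa\subseteq(h_1,\dots,h_{c-r})$. This basis is a regular sequence in $A$. Put $A'=A/(h_1,\dots,h_{c-r})$. The ring $S\otimes_{\bar A}A'$ is free over $A'$, so the quadrics $f_1,\dots,f_r$ form a regular sequence in it, with quotient $R$. Localizing at the homogeneous maximal ideal gives $(D_r)$.

\medskip\noindent
\textbf{Step 3: from a deformation to a linear subspace.}

Let $R\cong Q/J$ be an embedded deformation of codimension $r$. Let $\lambda_i\in K[F_1,\dots,F_r]$ be the linear form obtained by reducing $b_i$ modulo $\fm$. Lemma~\ref{lem:obstruction}(1), with $d=4$ and $n=2$, gives
\[
 \varphi_j(\lambda_1,\dots,\lambda_c)=0\qquad\text{for }j=1,\dots,m.
\]
By Lemma~\ref{lem:obstruction}(2), the $\lambda_i$ span the space of linear forms. They therefore define a linear embedding $\mathbb P^{r-1}_K\to\mathbb P^{c-1}_K$ with image in $X$.
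\end{proof}

\section{Finite CI-dimension does not imply finite virtual projective dimension}
We use the following theorem of Gulliksen \cite{G}, with the description of the operators due to Eisenbud \cite{Ei}; see \cite[Section~9.1]{Av3}. Let $R=Q/(f_1,\dots,f_r)$ be a deformation with residue field $K$, and let $M$ be a finitely generated $R$-module. Lift a free resolution of $M$ to a sequence of maps $\wt\partial$ of free $Q$-modules, and write $\wt\partial^{\,2}=\sum_lf_l\tau_l$. The $\tau_l$ induce commuting operators on $\Ext_R(M,K)$. If $\pd_QM<\infty$, then $\Ext_R(M,K)$ is finitely generated over the polynomial ring in these operators.

\begin{theorem}\label{thm:vpd}
Let $R$ be given by Proposition~\ref{prop:construction} for
\[
 A=K[x_1,x_2],\qquad t_1=x_1^3,\qquad t_2=x_2^4,\qquad \fa=(t_2^2-x_1x_2t_1^2).
\]
Then $M=R/(x_1)$ has complete intersection dimension zero and infinite virtual projective dimension.
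\end{theorem}

\begin{proof}
\textbf{Step 1: a deformation of a flat extension.}

Put
\[
 A'=K[x_1,x_2,u]/(u^2-x_1x_2,\ x_2^4-ux_1^3).
\]
In this ring $t_2^2=u^2t_1^2=x_1x_2t_1^2$, so $A'$ is an $\bar A$-algebra. The quotient $A'/(x_1)=K[x_2,u]/(u^2,x_2^4)$ is Artinian. Hence $A'$ is a complete intersection of dimension one on which $x_1$ is regular.

Let $Q$ be the localization of $S\otimes_{\bar A}A'$ at its homogeneous maximal ideal. By (a), $x_1$ is regular on $Q$. The ring
\[
 R'=Q/(x_1^3)=R[u]/(u^2-x_1x_2)
\]
is local and free over $R$, and $M\otimes_RR'=Q/(x_1)$. Both $R'$ and $M\otimes_RR'$ have projective dimension one over $Q$. So $M$ has complete intersection dimension zero.

\medskip\noindent
\textbf{Step 2: the deformations of $R$ itself.}

Proposition~\ref{prop:construction} is stable under field extension. It thus suffices to show that $\pd_QM=\infty$ for every deformation $R\cong Q/J$.

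Write $\bar b_i=\sum_l\bar b_{il}F_l$ with $\bar b_{il}\in\Lambda$. Apply Lemma~\ref{lem:obstruction}(1) with $d=8$ and $n=4$. The coefficient of $F_l^2$ gives
\[
 \bar b_{2l}^{\,2}-x_1x_2\,\bar b_{1l}^{\,2}\in\Lambda_{\geq3}.
\]
In degree zero this says that $\bar b_{2l}$ has no constant term. In degree two it then says that $\ell^2=\kappa^2x_1x_2$, where $\ell$ is the linear part of $\bar b_{2l}$ and $\kappa$ is the constant term of $\bar b_{1l}$. This equation holds in $A$, because $\Lambda$ has no relations of degree two. Unique factorization forces $\kappa=0$. As this holds for all $l$, we obtain
\[
 \wt x_1^{\,3}\in\fn J.
\]

\medskip\noindent
\textbf{Step 3: the periodic resolution of $M$.}

Since $R$ is free over $\Lambda$, the elements $x_1$ and $x_1^2$ form an exact pair of zero divisors. The minimal free resolution of $M$ is
\[
 \cdots\xrightarrow{\,x_1\,}R\xrightarrow{\,x_1^2\,}R\xrightarrow{\,x_1\,}R.
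\]
Thus $\Ext^i_R(M,K)\neq0$ for all $i\geq0$. Lift the maps to $\wt x_1$ and $\wt x_1^{\,2}$. Each composite of two consecutive lifts is $\wt x_1^{\,3}$, so by Step~2 the $\tau_l$ can be chosen with entries in $\fn$. They then act as zero on $\Ext_R(M,K)$, which is therefore not finitely generated over them. Gulliksen's theorem gives $\pd_QM=\infty$.
\end{proof}

\section{Two questions}
Our algebras have large embedding dimension, and we have not tried to minimize it. Avramov's theorem \cite{Av1} excludes Artinian examples of embedding dimension at most three.

\begin{question}
What is the smallest embedding dimension of a standard graded Artinian algebra that satisfies $(F_1)$ but not $(D_1)$?
\end{question}

The Gorenstein version of Proposition~\ref{prop:construction} may introduce relations of higher degree. Our results therefore do not cover algebras that are quadratic and Gorenstein at the same time.

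\begin{question}
Are $(D_1)$, $(F_1)$ and $(Z_1)$ equivalent for quadratic Gorenstein algebras?
\end{question}

\section*{Statement on the use of AI}
This article, including its proofs, was produced by an AI system. No step relies on a computer calculation.

\end{document}
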